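# Private Spectral Approximation of Graphs with Error $\sqrt{\Delta}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time, purely $\varepsilon$-differentially private algorithm that releases a synthetic graph whose Laplacian is within $O(\sqrt\Delta\,\log^{5/4}n/\varepsilon)$ of the input Laplacian in operator norm. Here $\Delta$ is the maximum unweighted degree, and the edge weights are arbitrary. For $\Delta=n^{\theta}$ with fixed $0<\theta<1$, the error is $O(\sqrt\Delta\,\log n/\varepsilon)$, and we prove that this is optimal up to a constant factor. This closes the gap between $\sqrt\Delta$ and $\Delta$ left open by Liu, Upadhyay and Zou. It also improves polynomially on the recent bounds of Fan, Liu, Peng, Xu and Zou.

## 1. Introduction

A graph $G$ on $[n]$ is a vector $w$ of nonnegative edge weights. We write $A_G$ for its adjacency matrix, $D_G$ for its diagonal matrix of weighted degrees, and $L_G=D_G-A_G$. It has $m$ edges of nonzero weight, and $\Delta\ge1$ bounds the number of these at any vertex. Two graphs are neighbors if $\|w-w'\|_1\le1$. An algorithm is $(\varepsilon,\delta)$-DP if its output laws on any two neighbors satisfy $P(\cdot)\le e^\varepsilon P'(\cdot)+\delta$. It is $\varepsilon$-DP if this holds with $\delta=0$.

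Throughout, $n\ge2$, $0<\varepsilon\le1$, logarithms are natural, and $\|\cdot\|$ is the operator or Euclidean norm. We fix a constant $c\ge1$, on which implied constants may depend. "With high probability" means with probability at least $1-n^{-c}$. We work in the real RAM model with exact sampling from standard distributions. "Polynomial time" means worst-case time $\mathrm{poly}(n,\log(1/\varepsilon))$.

### Previous results

Gaussian noise gives spectral error $\widetilde O(\sqrt n/\varepsilon)$ [DTTZ14]. The main theorem of Liu, Upadhyay and Zou [LUZ24] is an $\varepsilon$-DP algorithm with
$$\|L_G-L_{\widehat G}\|=O(\Delta\log^2n/\varepsilon).$$
They ask how to close the gap to the square-root lower bound that follows from [EKKL20]. Their faster algorithm [LUZ25] also has error linear in $\Delta$.

The best later bound we know of is due to Fan, Liu, Peng, Xu and Zou [FLPXZ26]. It is $(\varepsilon,\delta)$-DP and applies to unweighted graphs. For constant $\varepsilon$ and any $q\ge\mathrm{polylog}(n/\delta)$, its error is
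$$\widetilde O\Big(\min\Big\{\Delta,\ (n\Delta)^{1/4},\ \Delta q^{-1/2}+(nq)^{1/8}\Delta^{1/2}+(nq)^{1/4}\Big\}\Big).$$
This gives no polynomial improvement over $\Delta$ when $\Delta\le n^{1/4}$. They also show that maximum degree cannot be replaced by average degree.

For cuts, [LUZ24] obtain additive error $O(\sqrt{mn}\log^3(n/\delta)/\varepsilon)$. Allowing relative error $\gamma$, Eliáš et al. [E+26] obtain additive error $\widetilde O(n/(\varepsilon\gamma))$, and Liu and Meng [LM26] sharpen this to $O(n\log n/(\varepsilon\gamma))$. These cut algorithms require $\delta>0$, and their guarantees do not give operator-norm error $\widetilde O(\sqrt\Delta)$.

### New results

For $1\le x\le n$, put
$$\psi(x)=\min\Big\{\sqrt x,\ (\log n)^{1/4},\ \sqrt{\log n/\log(2x)}\Big\}.$$
Thus $\psi(x)\le\log^{1/4}n$ always, and $\psi(x)=O(1)$ when $x=n^{\Omega(1)}$.

**Theorem 1.** There is a polynomial-time $\varepsilon$-DP algorithm, which is not told $\Delta$, that outputs a nonnegatively weighted graph $\widehat G$ such that, with high probability,
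$$\|L_G-L_{\widehat G}\|=O\Big(\psi(\Delta)\,\frac{\sqrt\Delta\,\log n}{\varepsilon}\Big).$$
If $G$ is unweighted, the error is also $O\big(\sqrt{\Delta/\varepsilon}\,\log^{3/4}n+\varepsilon^{-1}\log n\big)$.

**Theorem 2.** Let $1\le\Delta\le(n-1)/400$ and $\delta\le\varepsilon/n$. Suppose an $(\varepsilon,\delta)$-DP algorithm outputs a matrix $\widehat L$ with $\|\widehat L-L_G\|\le\alpha$ with probability at least $2/3$, for every weighted graph of maximum unweighted degree at most $\Delta$. Then $\alpha=\Omega(\sqrt\Delta\,\log(n/\Delta)/\varepsilon)$.

Hence **the optimal error is $\Theta(\sqrt\Delta\,\log n/\varepsilon)$ for $\Delta=n^\theta$ and every fixed $0<\theta<1$.** For each such $\theta$, Theorem 1 improves on [FLPXZ26] by a power of $n$, while allowing weights and achieving $\delta=0$. Outside this range a polylogarithmic gap remains. For subpolynomial $\Delta$ it is at most $O(\log^{1/4}n)$.

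The method also gives a guarantee at each vertex's own scale. In addition, it strengthens the cut theorem of [LUZ24] to pure privacy, with fewer logarithms.

**Theorem 3.** Each of the following can be achieved with high probability by an $\varepsilon$-DP algorithm that outputs a nonnegatively weighted graph $\widehat G$.

(a) For a given $0<\gamma\le1/81$, in time $\mathrm{poly}(n,1/\gamma,\log(1/\varepsilon))$,
$$\pm(A_G-A_{\widehat G})\preceq14\gamma D_G+O\Big(\frac{\log^{3/2}n}{\varepsilon\gamma}\Big)I.$$

(b) For $m\ge n$, in polynomial time, the weight between every two disjoint vertex sets is preserved up to $O\big(\psi(m/n)\sqrt{mn}\,\log n/\varepsilon\big)$.

### Method and credit

We follow the framework of [EKKL20]: private multiplicative weights [HR10], driven by Gaussian samples from a semidefinite program with a log-determinant barrier. Two changes make the analysis work at each vertex separately.

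First, we *sample* the dual solution, a diagonal matrix that dominates the current error. Its Schur complements have an exact Gamma law that does not depend on the input. This computation is familiar from Wishart matrices and from the random potentials of [STZ17]. Second, each matrix entry runs its own unnormalized learner, with a second-order update in the style of [CMS07]. Each dual variable is then controlled by the regret of its own row, which yields an operator-norm bound.

For pure privacy we add noise to the input. Zou [Zou26] used input noise to make multiplicative weights purely private, following a result of Fitzsimons [Fit26]. We prove a lattice version in which the noise is zero with high probability. Removing heavy edges by thresholding is standard; see [E+26, LM26].

## 2. Reduction to a core proposition

Set
$$\beta=n^{-c},\qquad \ell=\log(100n^2/\beta),\qquad \tau=8\ell/\varepsilon,\qquad \sigma(\gamma)=\frac1\gamma\sqrt{1+\frac{\ell}{\log(1/\gamma)}}.$$

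**Proposition 4.** Let $0<\gamma\le1/81$. There is an $(\varepsilon/2)$-DP algorithm, running in time $\mathrm{poly}(n,1/\gamma,\log(1/\varepsilon))$, with the following guarantee. Its input is a graph with weights in $[0,\tau]$, adjacency matrix $A$ and degree matrix $D$. Its output is the adjacency matrix $\widehat A$ of a graph with weights in $[0,\tau]$. With probability at least $1-\beta/2$,
$$\pm(A-\widehat A)\preceq14\gamma D+O(\tau\sigma(\gamma))\,I.\tag{1}$$

Since $\pm A\preceq D$, the proposition also holds for $\gamma=1$ if we define $\sigma(1)=0$ and output $\widehat A=0$.

**Proof of Theorems 1 and 3.**

*Step 1: remove heavy weights.* Release $w^0_e=\max\{0,\,w_e+\mathrm{Lap}(4/\varepsilon)-\tau/2\}$ for every pair $e$. This is $(\varepsilon/4)$-DP. Let $w^1$ be $w-w^0$ with each entry clipped to $[0,\tau]$. For fixed $w^0$, the map $w\mapsto w^1$ does not increase $\ell_1$ distances.

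Except with probability $n^2e^{-\ell}$, all the noise terms have absolute value at most $\tau/2$. In that case
$$w=w^0+w^1,\qquad 0\le w^1_e\le\min\{w_e,\tau\}.$$
Apply Proposition 4 to $w^1$ and add $w^0$ to the output. This proves Theorem 3(a).

*Step 2: choose $\gamma$.* For the other results, first release the weighted degrees of $w^1$ with $\mathrm{Lap}(8/\varepsilon)$ noise, clipped to $[0,n\tau]$. This is $(\varepsilon/4)$-DP. Except with probability $ne^{-\ell}$, every degree is accurate to within $\tau$.

Let $x\tau$ be the maximum weighted degree of $w^1$ for Theorem 1, or its average weighted degree for Theorem 3(b). The noisy degrees give an estimate $\hat x$ with $|\hat x-x|\le1$. Define
$$\mathcal C=\{1\}\cup\{2^{-j}/81:0\le j\le\lceil\log_2n\rceil\},\qquad \varphi(y)=\min_{\gamma\in\mathcal C}\big(\gamma y+\sigma(\gamma)\big).$$
Apply Proposition 4 to $w^1$ with the $\gamma$ that attains $\varphi(\hat x)$. The total privacy cost is $\varepsilon$, and $\gamma x+\sigma(\gamma)\le\varphi(x)+2$.

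The function $\varphi$ is nondecreasing. For $1\le y\le n$ we have $\varphi(y)=O(\sqrt y\,\psi(y))$, by three choices of $\gamma$:

- Taking $\gamma=1$ gives $\varphi(y)\le y$.
- Taking $\gamma$ within a factor 2 of $1/(81\sqrt y)$ gives $\varphi(y)=O\big(\sqrt{y\log n/\log(2y)}\big)$.
- If $y\ge\sqrt\ell$, taking $\gamma$ within a factor 2 of $\ell^{1/4}/(81\sqrt y)$ gives $\varphi(y)=O(\sqrt y\,\ell^{1/4})$. If $y<\sqrt\ell$, this bound follows from $\varphi(y)\le y$.

*Step 3: the Laplacian.* Let $\widetilde L$ be the noisy degree matrix minus $\widehat A$. By (1), $\|\widetilde L-L_{w^1}\|=O(\tau(\varphi(x)+1))$. Use convex programming to find weights $h\in[0,\tau]^{\binom n2}$ that minimize $\|L_h-\widetilde L\|$ to within $\tau$. Output $w^0+h$. Since $w^1$ is feasible, the error is at most
$$2\|\widetilde L-L_{w^1}\|+\tau=O(\tau(\varphi(x)+1)).$$
We have $x\le\Delta$ in general and $x\le\Delta/\tau$ for unweighted graphs. This proves Theorem 1.

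*Step 4: cuts.* Output $w^0$ plus the graph $\widehat A$. Let $K$ be the diagonal matrix on the right of (1). For all vertex sets $S,S'$,
$$|\mathbf 1_S^\top(A-\widehat A)\mathbf 1_{S'}|\le\operatorname{tr}K=O(n\tau(\varphi(x)+1)).$$
Here $x\le2m/n$ and $\varphi(2m/n)\le2\varphi(m/n)$. This proves Theorem 3(b). ∎

Sections 3–7 prove Proposition 4.

## 3. Sampling a dual certificate

Let $M$ be a symmetric $\nu\times\nu$ matrix with zero diagonal. For $d\in\mathbb R^\nu$, write $Q=\operatorname{diag}(d)-M$. For an integer $b\ge3$ and $\lambda\in(0,\infty)^\nu$, define
$$\mathcal Z_b(M,\lambda)=\int_{\{d:\,Q\succ0\}}\det(Q)^b\,e^{-\langle\lambda,d\rangle}\,\mathrm dd.$$
This is positive. It is finite because $Q\succ0$ implies $d>0$ and $\det Q\le\prod_vd_v$. Let $\mu_{b,M,\lambda}$ be the probability law of $d$ obtained by normalizing the integrand. Write $R=Q^{-1}$.

For $u\ne v$, let $\partial_{uv}$ denote differentiation in $M$ along $E_{uv}=e_ue_v^\top+e_ve_u^\top$.

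**Lemma 5.**

(a) Under $\mu_{b,M,\lambda}$, the variable $1/R_{vv}$ has the Gamma law with shape $b+1$ and rate $\lambda_v$.

(b) $\displaystyle-\frac{4\lambda_u\lambda_v}{b-1}\le\partial_{uv}^2\log\mathcal Z_b(M,\lambda)\le0.$

*Proof.* (a) Condition on all coordinates of $d$ except $d_v$. This fixes the submatrix $Q_{-v}\succ0$ obtained by deleting row and column $v$. The Schur complement $\xi=1/R_{vv}$ equals $d_v$ minus a constant. Also, $Q\succ0$ exactly when $\xi>0$, and $\det Q=\xi\det Q_{-v}$. So the conditional density of $\xi$ is proportional to $\xi^be^{-\lambda_v\xi}$ on $(0,\infty)$.

(b) The integrand, extended by zero, is jointly log-concave in $(d,M)$. Prékopa's theorem [Pré73] states that marginals of log-concave functions are log-concave. This gives the upper bound.

Since $b\ge3$, the function $\det(Q)^b\mathbf 1[Q\succ0]$ is $C^2$. Its derivatives are polynomially bounded and vanish unless $d>0$. We may therefore differentiate under the integral:
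$$\partial_{uv}^2\log\mathcal Z_b=\operatorname{Var}\big(b\operatorname{tr}(RE_{uv})\big)-b\,\mathbb E\operatorname{tr}(RE_{uv}RE_{uv}).$$
The last trace equals $2R_{uv}^2+2R_{uu}R_{vv}$, which is at most $4R_{uu}R_{vv}$. By (a), $\mathbb ER_{vv}^2=\lambda_v^2/(b(b-1))$. Drop the variance and apply Cauchy–Schwarz. ∎

Fix an even integer $a\ge66$.

> **Oracle$(M)$.** Draw $d\sim\mu_{a,M,a\mathbf 1}$. Return a matrix $Y\in\mathbb R^{\nu\times2a}$ whose columns are independent samples from $N(0,Q^{-1}/(2a))$. The vector $d$ is not returned.

Let $y_v$ be row $v$ of $Y$. Define
$$W_v=\|y_v\|^2,\qquad \chi_v=\|(QY)_v\|^2/d_v.$$

**Lemma 6.** For every $M$ the following hold.

(a) The law of $W_v$ does not depend on $M$. Moreover, $\mathbb E(W_v-1)^2\le1/32$ and $\mathbb EW_v^{a/2}\le3^{a/2}$.

(b) The variable $2a\chi_v$ is chi-squared with $2a$ degrees of freedom, and
$$d_vW_v\le2\sum_uM_{vu}\langle y_v,y_u\rangle+\chi_v.\tag{2}$$

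(c) The density $p_M(Y)$ of the output is positive. For every $Y$,
$$\partial_{uv}^2\log p_M(Y)\ge-3a(1+W_u)(1+W_v).$$

*Proof.* (a) Given $d$, the variable $2aW_v/R_{vv}$ is chi-squared with $2a$ degrees of freedom. By Lemma 5(a), $W_v$ is therefore a ratio of independent unit-rate Gamma variables with shapes $a$ and $a+1$. For integers $1\le k\le a$, this gives
$$\mathbb EW_v^k=\prod_{j=0}^{k-1}\frac{a+j}{a-j}.$$
So the mean is 1 and the variance is $2/(a-1)\le1/32$. When $k=a/2$, each factor is at most 3.

(b) Given $d$, the columns of $QY$ are independent with law $N(0,Q/(2a))$. Since $Q_{vv}=d_v$, the first claim follows. Next, $(MY)_v=d_vy_v-(QY)_v$, so
$$\langle y_v,(MY)_v\rangle\ge d_vW_v-\sqrt{d_vW_v\chi_v}\ge\tfrac12(d_vW_v-\chi_v).$$

(c) Given $d$, the density of $Y$ is $\kappa\det(Q)^a\exp(-a\operatorname{tr}(Y^\top QY))$, where $\kappa$ depends only on $\nu$ and $a$. Integrating over $d$ gives
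$$p_M(Y)=\kappa\,e^{a\operatorname{tr}(Y^\top MY)}\,\frac{\mathcal Z_{2a}\big(M,\,a(\mathbf 1+W)\big)}{\mathcal Z_a(M,\,a\mathbf 1)}.$$
The exponent is linear in $M$. Apply the lower bound in Lemma 5(b) to the numerator and the upper bound to the denominator. Finally, $4a^2/(2a-1)\le3a$. ∎

## 4. The mechanism

We first describe an ideal mechanism with exact access to the oracle. Let $T=\lceil512\ell/\gamma^2\rceil$. Let $a$ be the least even integer with
$$a\ge\max\Big\{66,\ \frac{8(\ell+\log T)}{\log(1/\gamma)}\Big\},$$
and set
$$s=100\sqrt{aT\ell}/\varepsilon,\qquad r=5\tau.$$
Then $a=O(1+\ell/\log(1/\gamma))$, and $\tau\le s=O(\tau\sigma(\gamma))$.

We use $\nu=2n$ indices: $i\in[n]$ for rows, and a separate copy $j'$ of each $j\in[n]$ for columns.

> **Run$(B)$**, for any $B\in\mathbb R^{n\times n}$. Set $U^0=0\in\mathbb R^{n\times n}$. For $t=1,\dots,T$:
>
> 1. Set $H^t_{ij}=\min\{\tau,\ (\tau/n)\exp(U^{t-1}_{ij})\}$.
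> 2. Draw $Y^t$ from Oracle$(M^t)$, where $M^t=\dfrac1s\begin{pmatrix}0&B-H^t\\(B-H^t)^\top&0\end{pmatrix}$.
> 3. Set $X^t_{ij}=\langle y^t_i,y^t_{j'}\rangle$ and $U^t_{ij}=U^{t-1}_{ij}+\gamma X^t_{ij}-(\gamma X^t_{ij})^2$.

The *transcript* is $(Y^1,\dots,Y^T)$. Each $H^t$ is a function of the earlier part of the transcript alone. Write $\operatorname{avg}_t$ for $\frac1T\sum_{t=1}^T$. Call a transcript *good* if, for all $2n$ indices $v$,
$$\max_tW^t_v\le\gamma^{-1/2}\qquad\text{and}\qquad\operatorname{avg}_t(W^t_v-1)^2\le1/16.\tag{3}$$

> **Ideal mechanism.**
>
> 1. Draw $Z\in\mathbb R^{n\times n}$ with independent entries, where $\Pr[Z_{ij}=rk]\propto e^{-\ell|k|}$ for $k\in\mathbb Z$. Execute Run$(A+Z)$. Repeat this whole step with fresh randomness until the transcript is good.
> 2. From the good transcript, compute
> $$\overline H_{ij}=\frac{\sum_t\|y_i^t\|\,\|y^t_{j'}\|\,H^t_{ij}}{\sum_t\|y_i^t\|\,\|y^t_{j'}\|}\in[0,\tau].$$
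> 3. Take $(\overline H+\overline H^\top)/2$, set its diagonal to zero, and round its entries down to multiples of $\tau/n$. Output the result as $\widehat A$.

**Lemma 7.** For every $B$, the transcript of Run$(B)$ is good except with probability $4ne^{-\ell}$. Except with probability $2ne^{-\ell}$, we have $\operatorname{avg}_t\chi_v^t\le2$ for all $v$.

*Proof.* Fix $v$. By Lemma 6, the law of $W_v^t$ given the past is always the same. So $W_v^1,\dots,W_v^T$ are i.i.d. The same is true of $\chi_v^1,\dots,\chi_v^T$.

Since $3\le\gamma^{-1/4}$, Markov's inequality gives
$$\Pr[W_v^t>\gamma^{-1/2}]\le3^{a/2}\gamma^{a/4}\le\gamma^{a/8}\le e^{-\ell}/T.$$
The variables $(W_v^t-1)^2\,\mathbf 1[W_v^t\le\gamma^{-1/2}]$ lie in $[0,1/\gamma]$ and have mean at most $1/32$. By Hoeffding's inequality, their average exceeds $1/16$ with probability at most $e^{-T\gamma^2/512}\le e^{-\ell}$.

The chi-squared Chernoff bound gives $\Pr[\operatorname{avg}_t\chi_v^t>2]\le(2/e)^{aT}\le e^{-\ell}$. Union bounds finish the proof. ∎

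In particular, each attempt in step 1 succeeds with probability at least $1/2$.

## 5. Privacy

**Lemma 8.** Let $\rho\ge0$, and let $p:\mathbb R^N\to(0,\infty)$. Suppose $t\mapsto\log p(x+te_k)+\rho t^2/2$ is convex for every $x$ and $k$. Let $Z$ have independent coordinates with $\Pr[Z_k=rj]\propto e^{-\ell|j|}$, and put $q(x)=\mathbb E\,p(x+Z)\in(0,\infty]$. Then for all $x,x'$,
$$q(x')\le\exp\Big(\Big(\frac\ell r+\frac{\rho r}2\Big)\|x-x'\|_1\Big)\,q(x).$$

*Proof.* Let $u=\pm e_k$. Shifting the law of $Z$ by $ru$ changes each probability by a factor of at most $e^\ell$. Hence $q(x+ru)\le e^\ell q(x)$.

For $t=\theta r$ with $0<\theta<1$, convexity gives
$$p(x+tu)\le e^{\rho t(r-t)/2}\,p(x)^{1-\theta}\,p(x+ru)^\theta.$$
Replace $x$ by $x+Z$, take expectations, and apply Hölder's inequality:
$$q(x+tu)\le e^{\rho rt/2}\,q(x)^{1-\theta}q(x+ru)^\theta\le e^{(\rho r/2+\ell/r)t}\,q(x).$$
Now move from $x$ to $x'$ by coordinate steps of length less than $r$ and total length $\|x-x'\|_1$. ∎

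**Lemma 9.** The ideal mechanism is $(\varepsilon/4)$-DP.

*Proof.* Fix a good transcript $o$. This fixes every $H^t$. The density of $o$ under Run$(B)$ is $P_B(o)=\prod_tp_{M^t}(Y^t)$.

By (3), $\operatorname{avg}_t(1+W_v^t)^2\le(9/4)^2$. Lemma 6(c) and Cauchy–Schwarz give, for every $B\in\mathbb R^{n\times n}$,
$$\frac{\partial^2}{\partial B_{ij}^2}\log P_B(o)\ge-\frac{3a}{s^2}\sum_t(1+W^t_i)(1+W^t_{j'})\ge-\frac{16aT}{s^2}=-\frac{\varepsilon^2}{625\ell}.$$
Apply Lemma 8 with $\rho=\varepsilon^2/(625\ell)$. Since $r=40\ell/\varepsilon$,
$$\frac\ell r+\frac{\rho r}2=\frac\varepsilon{40}+\frac{4\varepsilon}{125}\le\frac\varepsilon{16}.$$

Adjacency matrices of neighbors are at entrywise $\ell_1$ distance at most 2. So $q_A(o)=\mathbb E_ZP_{A+Z}(o)$ changes by a factor of at most $e^{\varepsilon/8}$ between neighbors, for every good $o$.

The set of good transcripts does not depend on $A$. On this set, the accepted transcript has density $q_A(o)/\int_{\mathrm{good}}q_A$. Both the numerator and the denominator change by a factor of at most $e^{\varepsilon/8}$. The output is a function of the accepted transcript. ∎

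## 6. Accuracy

By Lemma 7 and the bound $\Pr[Z\ne0]\le2n^2e^{-\ell}$, the following event has probability at least $1-8n^2e^{-\ell}\ge1-\beta/10$:

> On the first attempt, $Z=0$, the transcript is good, and $\operatorname{avg}_t\chi_v^t\le2$ for all $v$.

We show that (1) holds on this event.

**Step 1: regret of one entry.** We claim that for all $i,j$,
$$\operatorname{avg}_t(A_{ij}-H^t_{ij})X^t_{ij}\le3\gamma A_{ij}+\tau/n.\tag{4}$$

Drop the subscripts. Let $h(z)=\min\{\tau,(\tau/n)e^z\}$ and $\Phi(z)=\int_{-\infty}^zh$. We have $h(z+u)\le h(z)e^u$ for $u\ge0$, and the reverse inequality for $u\le0$. Integrating gives
$$\Phi(z+u)-\Phi(z)\le h(z)(e^u-1)\qquad\text{for all real }u.$$

By (3), $|\gamma X^t|\le\sqrt\gamma\le1/2$. Since $e^{x-x^2}\le1+x$ for $|x|\le1/2$, we get $\Phi(U^t)-\Phi(U^{t-1})\le\gamma H^tX^t$.

Also $\Phi(0)=\tau/n$. Because $0\le A\le\tau$, we have $\Phi(z)\ge\tau\max\{0,z-\log n\}\ge A(z-\log n)$. Summing over $t$ gives
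$$A\Big(\gamma\sum_tX^t-\gamma^2\sum_t(X^t)^2-\log n\Big)-\frac\tau n\le\gamma\sum_tH^tX^t.$$
By (3) and Cauchy–Schwarz, $\operatorname{avg}_t(X^t)^2\le\operatorname{avg}_tW_i^tW_{j'}^t\le(5/4)^2\le2$. Divide by $\gamma T$, and use $\log n\le\gamma^2T$ and $\gamma T\ge1$. This proves (4).

**Step 2: the dual variable of one vertex.** Average (2) over $t$ with $v=i$, and sum (4) along row $i$:
$$s\operatorname{avg}_td_i^tW_i^t\le2(3\gamma D_{ii}+\tau)+2s\le K_{ii},\qquad\text{where }K:=6\gamma D+4sI.\tag{5}$$
Since $A$ is symmetric, summing along column $j$ gives $s\operatorname{avg}_td_{j'}^tW_{j'}^t\le K_{jj}$ in the same way.

**Step 3: averaging the certificates.** Let $N_t=\operatorname{diag}(\|y_i^t\|)_{i}$ and $N_t'=\operatorname{diag}(\|y_{j'}^t\|)_{j}$. The oracle guarantees $M^t\preceq\operatorname{diag}(d^t)$. Test this inequality on the vector $(N_tx,\,N_t'z)$, average over $t$, and use Step 2:
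$$2x^\top\big[\operatorname{avg}_tN_t(A-H^t)N_t'\big]z\le x^\top Kx+z^\top Kz\qquad\text{for all }x,z\in\mathbb R^n.$$
The definition of $\overline H$ says that $\operatorname{avg}_tN_tH^tN_t'=\operatorname{avg}_tN_t\overline HN_t'$. Put $F=K^{-1/2}(A-\overline H)K^{-1/2}$. Since diagonal matrices commute,
$$\big\|\operatorname{avg}_tN_tFN_t'\big\|\le1.\tag{6}$$

**Step 4: removing the weights.** Write $N_t=I+E_t$ and $N_t'=I+E_t'$. We have $|\sqrt W-1|\le|W-1|$, so (3) gives
$$\operatorname{avg}_t\|E_tx\|^2\le\tfrac1{16},\qquad\operatorname{avg}_t\|E'_tz\|^2\le\tfrac1{16}$$
for all unit vectors $x,z$. Therefore
$$\big|x^\top\big(\operatorname{avg}_tN_tFN_t'-F\big)z\big|\le\|F\|\operatorname{avg}_t\big(\|E_tx\|+\|E_t'z\|+\|E_tx\|\|E_t'z\|\big)\le\tfrac9{16}\|F\|.$$
Together with (6), this gives $\|F\|\le16/7$. Hence
$$\pm\big(A-(\overline H+\overline H^\top)/2\big)\preceq\tfrac{16}7K.$$
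Zeroing the diagonal and rounding each change the matrix by at most $\tau\le s$ in operator norm. So $\pm(A-\widehat A)\preceq14\gamma D+12sI$, which is (1).

## 7. Polynomial time with pure privacy

We use the following theorem of Lovász and Vempala [LV06, Theorem 1.1].

> Let $\pi$ be a log-concave density on $\mathbb R^\nu$ that can be evaluated up to a constant factor. Suppose its superlevel set of probability $1/8$ contains a ball of radius $r_0$, and $\mathbb E_\pi\|x-\mathbb E_\pi x\|^2\le R_0^2$. Suppose we can sample a starting point from a density bounded by $C_0\pi$. Then hit-and-run samples from $\pi$ within total variation distance $\zeta$ in time $\mathrm{poly}(\nu,R_0/r_0,\log(C_0/\zeta))$.

**Lemma 10.** Oracle$(M)$ can be sampled within total variation distance $\zeta$ in time $\mathrm{poly}(\nu,a,\|M\|,\log(1/\zeta))$.

*Proof.* It suffices to sample $d$. Its density $\pi$ is proportional to the log-concave function $f(d)=\det(Q)^ae^{-a\sum_vd_v}\mathbf 1[Q\succ0]$. Let $\Lambda=1+\|M\|$.

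The function $f$ vanishes unless $d>0$. Hadamard's inequality gives $f(d)\le e^{-a\sum_vd_v/2}$, so $\int f\le1$. On the cube $[\Lambda,\Lambda+1]^\nu$ we have $Q\succeq I$, so $f\ge e^{-a\nu(\Lambda+1)}$. The uniform law on this cube is therefore a valid start with $\log C_0=a\nu(\Lambda+1)$. The same bounds give $\pi(d)\le C_0e^{-a\sum_vd_v/2}$, so we may take $R_0=O(\nu\Lambda)$.

Next, $\partial\log f/\partial d_v=a(R_{vv}-1)$, and $\mathbb ER_{vv}=1$ by Lemma 5(a). Thus $\int\|\nabla\pi\|\le2a\nu$. It follows that every one-dimensional marginal of $\pi$ has density at most $2a\nu$. A convex body of probability $1/8$ then has width at least $1/(16a\nu)$ in every direction. By John's ellipsoid theorem, it contains a ball of radius $r_0=1/(32a\nu^2)$. ∎

The output $\widehat A$ lies in the set $\Omega$ of graphs with weights in $\{0,\tau/n,\dots,\tau\}$, and $|\Omega|\le(n+1)^{n^2}$. Put
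$$\zeta=\frac{\varepsilon\beta}{160|\Omega|},\qquad J=\lceil\log_2(3/\zeta)\rceil.$$
Modify the ideal mechanism in three ways.

- Output the empty graph if $J$ attempts fail. This has probability at most $2^{-J}\le\zeta/3$.
- Output the empty graph if an entry of $Z$ ever exceeds $rJ$ in absolute value. This has probability at most $2n^2Je^{-\ell J}\le\zeta/3$.
- Implement each oracle call by Lemma 10 with error $\zeta/(3JT)$.

Every oracle call now has $\|M^t\|\le n(1+5J)$. So the worst-case running time is $\mathrm{poly}(n,1/\gamma,\log(1/\varepsilon))$. On every input, the output law is within total variation distance $\zeta$ of the ideal law.

Finally, with probability $\beta/10$, replace the output by a uniform element of $\Omega$. Let $\mathcal P_A$ and $\widetilde{\mathcal P}_A$ be the ideal and implemented laws after this replacement. By Lemma 9, $\mathcal P$ is $(\varepsilon/4)$-DP. For every $\omega\in\Omega$ we have $\mathcal P_A(\omega)\ge\beta/(10|\Omega|)$, and so
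$$|\widetilde{\mathcal P}_A(\omega)-\mathcal P_A(\omega)|\le\zeta\le\frac\varepsilon{16}\,\mathcal P_A(\omega).$$
The two laws thus agree pointwise within a factor $e^{\pm\varepsilon/8}$. Hence the implemented mechanism is $(\varepsilon/2)$-DP with $\delta=0$. Its failure probability is at most $\beta/10+\zeta+\beta/10\le\beta/2$. This completes the proof of Proposition 4. ∎

## 8. Proof of the lower bound

The proof of Theorem 2 combines a hidden star, as in [FLPXZ26], with the hidden-endpoint argument used for cuts in [LM26].

Let $q=\lfloor(n-1)/\Delta\rfloor\ge400$, and let
$$k=\Big\lfloor\frac{\log q}{2\varepsilon}\Big\rfloor\ge\frac{\log q}{4\varepsilon}.$$
Fix $\Delta$ disjoint groups of $q$ vertices, none containing vertex 1. In each group $g$, independently choose a uniform vertex $u_g$. Join it to vertex 1 by an edge of weight $k$. Given the output $\widehat L$, let $\hat u_g$ be a vertex $u$ in group $g$ that maximizes $-\widehat L_{1u}$.

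If we delete the edge to $u_g$, the graph is independent of $u_g$, so the guess is correct with probability $1/q$. Restoring the edge takes $k$ unit changes. Group privacy gives
$$\Pr[\hat u_g=u_g]\le e^{\varepsilon k}\Big(\frac1q+k\delta\Big)\le\frac{1+\frac12\log q}{\sqrt q}\le\frac15.$$
So the expected number of correct guesses is at most $\Delta/5$.

Each wrong guess contributes at least $k^2/2$ to the squared Euclidean norm of row 1 of $\widehat L-L_G$. The norm of this row is at most $\|\widehat L-L_G\|$. If $\alpha\le k\sqrt\Delta/2$, then with probability at least $2/3$ at least half the guesses are correct. The expected number of correct guesses is then at least $\Delta/3$, a contradiction. Therefore
$$\alpha>\frac{k\sqrt\Delta}2\ge\frac{\sqrt\Delta\,\log q}{8\varepsilon}.\qquad∎$$
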